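\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Def}{Definition}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}

\begin{document}

\title[The rupture threshold for thin films]{Finite time rupture of thin films with backwards diffusion: the threshold $m=n/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of
$$u_t+\{u^nu_{xxx}+u^mu_x\}_x=0$$
on a bounded interval, in the range $n-2<m<n+2$, where the energy is bounded from below. If $m<\min\{n/2,n-1\}$ and $m\ne n-4/3$, we construct smooth positive solutions which rupture in finite time. They vanish at an infinite sequence of rates, none of them self-similar, and we determine their profile. For the no-slip mobility $n=3$ this gives rupture for all $1<m<3/2$. The exponent $m=n/2$ is sharp. For $n\ge7/2$, rupture occurs if and only if $m<n/2$. For $n\ge8/3$, rupture with a profile vanishing at least linearly occurs if and only if $m<n/2$.
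\end{abstract}

\maketitle

\section{Introduction}

The thickness $u(x,t)$ of a viscous film which is smoothed by surface tension and destabilized by a second force is commonly modeled by
\begin{equation}\label{eq}
u_t+\{u^nu_{xxx}+u^mu_x\}_x=0,\qquad n>0.
\end{equation}
The value $n=3$ corresponds to no slip at the substrate, and smaller values to various slip laws \cite{ODB}. The second order term is a backwards diffusion. Examples include:

\smallskip\noindent$(i)$ a no-slip film subject to an attractive disjoining pressure proportional to $u^{-k}$, for which $n=3$ and $m=2-k$, with $k=3$ for van der Waals forces;

\smallskip\noindent$(ii)$ thermocapillary forcing, $m=n-1$, and destabilizing gravity, $m=n$;

\smallskip\noindent$(iii)$ the power law case of the Hocherman--Rosenau equation \cite{HR,BP}.

\smallskip
Novick-Cohen and Shishkov \cite{NS} constructed global nonnegative weak solutions of \eqref{eq} for
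\begin{equation}\label{range}
n-2<m<n+2.
\end{equation}
In this range the energy is bounded from below at fixed mass. They proved finite speed of propagation for $m>n/2$, and asked which exponents mark the transition between positivity and rupture. We address that question here.

For the equation without backwards diffusion, positivity is preserved if $n\ge4$ \cite{BF}, and in fact if $n\ge7/2$ \cite{BBDK,BBD}. Finite time touchdown was proved for $n<1/2$ in \cite{BBD}, and recently for $n<1$ in \cite{R26}. For $n=1$ with an applied pressure, pinch-off in finite or infinite time was proved in \cite{CENV}.

For \eqref{eq}, work on rupture has concentrated on forces more singular than \eqref{range} allows. Self-similar van der Waals rupture was computed in \cite{ZL,WB}, and Chou and Kwong \cite{CK} proved finite time rupture for forces of van der Waals type. Dimensional analysis suggests a much wider range. A film of thickness $h$ is unstable on the time scale $h^{n-2m}$, so that successive halvings of the thickness could take a finite total time exactly when $m<n/2$. However, the computations in \cite{DTZFK,DFTK} indicate that in example $(i)$ the symmetric self-similar profiles disappear when $k$ falls below about $1.5$, and give way to cascades of satellite drops. The part of \eqref{range} with $m<n/2$ is $1/2<k<1$. In that range no such profile is available to perturb, and the energy cannot tend to $-\infty$. We know of no earlier proof of finite time rupture for \eqref{eq} in the range \eqref{range} with $n\ge1$.

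\smallskip
Our main result, Theorem \ref{T2}, shows that rupture does occur up to $m=n/2$. For instance, let $n=3$ and $1<m<3/2$. For every integer $N>(m-1)/(3-2m)$ we obtain smooth positive solutions with
$$u(0,t)\sim c\,(T-t)^{\frac N{m-1}}\quad(t\to T),\qquad u(x,T)\sim B|x|^{\frac2{3-m}}\quad(x\to0).$$
The self-similar rate would be $(T-t)^{1/(3-2m)}$. An entropy estimate, Theorem \ref{T1}, shows that the condition $m<n/2$ cannot be relaxed; see Corollary \ref{C}.

The solutions are built around the singular steady state $B|x|^{2/(n-m)}$, whose zero is replaced by a smooth steady neck of shrinking width. The condition $m<n/2$ says that small scales evolve faster than large ones, so that the neck can remain close to equilibrium as it collapses. This type of matching goes back to Herrero and Vel\'azquez \cite{HV} for the semilinear heat equation; see also \cite{GS} for dead cores, and \cite{MRR} for an energy method with finite dimensional shooting. Equation \eqref{eq} is quasilinear and has no maximum principle. We control the error by a local energy estimate, combined with rescaling and two Liouville lemmas in the manner of \cite{Si,DPW}. Finitely many parameters in the data are then fixed by a degree argument.

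Several questions remain. We expect our solutions to be unstable, and we do not describe generic rupture. The construction does not cover $m\le n-2$. It also omits $m=n-4/3$ and $m\ge n-1$, which are compatible with $m<n/2$ only if $n<8/3$ and $n<2$, respectively. For $8/3\le n<7/2$ and $m\ge n/2$, we do not exclude touchdown with a cusp.

\smallskip
In \S2 we state the results and prove the entropy estimate. Approximate solutions are constructed in \S3, and local energy estimates are derived in \S4. Rupture is proved in \S5. The Hardy inequality and the Liouville lemmas are proved in the Appendix.

\section{Positivity and rupture}

\noindent{\bf Notation.} Let $\Omega=(-a,a)$ and $p=n-m$. The letters $c,C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$.

\smallskip
We consider the problem
$$({\mathbb P})\quad\left\{\begin{array}{ll}
u_t+\{u^nu_{xxx}+u^mu_x\}_x=0,& x\in\Omega,\ t>0,\\[1ex]
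u_x=u_{xxx}=0,& x=\pm a,\\[1ex]
u(x,0)=u_0(x),& x\in\Omega.
\end{array}\right.$$
We call $u_0$ \emph{admissible} if it is positive and its extension by reflection across $x=\pm a$ is smooth. For such data, $({\mathbb P})$ has a unique smooth positive solution on a maximal interval $[0,T_*)$. It depends continuously on the data on compact subintervals, and it is even if $u_0$ is even \cite{Ei}. Under \eqref{range}, the energy estimate bounds $u$ in $L^\infty(0,T_*;H^1(\Omega))$ and in $C^{1/2,1/8}$, and the solution can be continued as long as it stays away from zero; see \cite{BF} and \cite[\S2]{NS}.

\begin{Def}
A solution \emph{ruptures} at $(x_0,T)$ if $T=T_*<\infty$ and its continuous extension to $t=T$ vanishes at $x_0$.
\end{Def}

The first theorem adapts the entropy argument of \cite{BBDK,BBD}.

\begin{Theorem}\label{T1}
Assume \eqref{range}, $n>2$ and $m\ge n/2$. For admissible data,
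\begin{equation}\label{ent}
\int_\Omega u^{\frac32-n}(x,t)\,dx\le e^{Ct}\int_\Omega u_0^{\frac32-n}\,dx,\qquad0\le t<T_*.
\end{equation}
If $n\ge7/2$, there is no rupture. If $n\ge5/2$, there is no rupture point at which $u(x,T)=O(|x-x_0|)$.
\end{Theorem}

\begin{proof}
Put $z=\sqrt u$. Since $u$ is bounded and $p\le n/2$, we have $u^{-p}\le Cu^{-n/2}$. Hence
\begin{align*}
\frac1{(n-\frac32)(n-\frac12)}\frac d{dt}\int_\Omega u^{\frac32-n}
&=\int_\Omega u^{-\frac12}u_x(u_{xxx}+u^{-p}u_x)
\le-4\int_\Omega zz_{xx}^2+C\int_\Omega z^{1-n}z_x^2\\
&=-4\int_\Omega zz_{xx}^2+\frac C{n-2}\int_\Omega z^{2-n}z_{xx}\le C\int_\Omega z^{3-2n}.
\end{align*}
This gives \eqref{ent}. By Fatou's lemma, a bound $u(x,T)\le C|x-x_0|^\gamma$ requires $\gamma(n-\frac32)<1$. At a rupture point such a bound always holds with $\gamma=\frac12$.
\end{proof}

In the rest of the paper, except in Corollary \ref{C}, we assume that
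\begin{equation}\label{H}
n-2<m<\min\{n/2,\,n-1\},\qquad m\ne n-\tfrac43 .
\end{equation}
For $n\ge8/3$ this is simply $n-2<m<n/2$. Put
$$\alpha=\frac2p,\qquad\kappa=4-n\alpha=\alpha(n-2m),\qquad\mu=\min\{1,2\alpha-2\},\qquad\omega=(\alpha-1)(2-\alpha).$$
Then $1<\alpha<2$, $\alpha\ne\frac32$, and
\begin{equation}\label{par}
\kappa>0,\qquad0<\omega<\tfrac14,\qquad0<\mu<\alpha-\tfrac12 .
\end{equation}
Equation \eqref{eq} is invariant under $u\mapsto\rho^{-\alpha}u(\rho x,\rho^\kappa t)$.

Let $h(u)=u^{1-p}/(1-p)$, so that $h'(u)=u^{-p}$. Solutions of $u''+h(u)=0$ are steady states. We use the singular solution
$$U(x)=B|x|^\alpha,\qquad B=\omega^{-1/p},$$
and the even analytic solution $Q$ with $Q(0)=1$, $Q'(0)=0$.

\begin{Theorem}\label{T2}
Assume \eqref{H}, and let $a>0$. For every integer $N>\mu/\kappa$ there are $T,c_0,\delta>0$ and an even admissible $u_0$ whose solution ruptures at $(0,T)$ and at no other point. With $\ell=c_0(T-t)^{N/\mu}$, it satisfies
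\begin{equation}\label{asy}
u(x,t)=\ell^\alpha Q(x/\ell)\Bigl(1+O\bigl((|x|+(T-t)^{1/\kappa})^\delta\bigr)\Bigr).
\end{equation}
In particular, $u(0,t)\sim c_0^\alpha(T-t)^{N\alpha/\mu}$ and $u(x,T)=B|x|^\alpha(1+O(|x|^\delta))$.

Moreover, there are an even admissible $u_*$ and a finite dimensional space $Y$ with the following property. For every even admissible $u_1$ sufficiently close to $u_*$ in $H^1(\Omega)$, the set $u_1+Y$ contains such a datum $u_0$.
\end{Theorem}

\begin{Corollary}\label{C}
Assume \eqref{range} and $n\ge8/3$. The following are equivalent:

$(a)$ $m<n/2$;

$(b)$ some solution of $({\mathbb P})$ ruptures with $u(x,T)=O(|x-x_0|)$;

$(c)$ for some solution, $\int_\Omega u^{3/2-n}dx$ becomes unbounded in finite time.

\noindent If $n\ge7/2$, they are also equivalent to:

$(d)$ some solution of $({\mathbb P})$ ruptures.
\end{Corollary}

\begin{proof}
If $m<n/2$, then \eqref{H} holds. Theorem \ref{T2} gives $(b)$ and $(d)$, since $\alpha>1$, and it gives $(c)$, since $\alpha(n-\frac32)>1$. The converse implications follow from Theorem \ref{T1}.
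\end{proof}

\section{Approximate solutions}

We begin with the behavior of the neck at infinity. Let $J\ge1$ be the integer part of $(\alpha-\frac12)/\mu$.

\begin{Lemma}\label{L1}
There are constants $b_1<0$, $b_2,\dots,b_J$ and $q>\alpha-\frac12$ such that
\begin{equation}\label{Qexp}
Q(y)=U(y)\Bigl(1+\sum_{j=1}^Jb_jy^{-j\mu}+O(y^{-q})\Bigr),\qquad y\to\infty .
\end{equation}
The expansion may be differentiated term by term.
\end{Lemma}

\begin{proof}
Put $\sigma=2\alpha-2\in(0,2)\setminus\{1\}$ and $z=Q^{1/\alpha}$. The first integral
$$Q'^2=\frac{2(Q^{2-p}-1)}{(p-1)(2-p)}$$
gives, for $y>0$,
$$B^{1/\alpha}y=\int_1^z(1-\xi^{-\sigma})^{-1/2}\,d\xi .$$
If $\sigma<1$, the integral equals
$$z\Bigl(1+\sum_{1\le j<1/\sigma}a_jz^{-j\sigma}+O(z^{-1}\log z)\Bigr),\qquad a_1=\frac1{2(1-\sigma)}>0.$$
In this case $\mu=\sigma$ and $\alpha-\frac12<1$, so inversion gives \eqref{Qexp}.

If $\sigma>1$, the integral equals $z+c_\sigma+O(z^{1-\sigma})$, where
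$$c_\sigma=\int_1^\infty\bigl((1-\xi^{-\sigma})^{-1/2}-1\bigr)d\xi-1 .$$
This quantity is strictly decreasing in $\sigma$ and vanishes at $\sigma=2$. Thus $c_\sigma>0$. In this case $\mu=J=1$ and $\sigma>\alpha-\frac12$, so inversion again gives \eqref{Qexp}.

Finally, the first integral and the differential equation express the derivatives of $Q$ in terms of $Q$. Hence they have the corresponding expansions.
\end{proof}

We decrease $q>\alpha-\frac12$ so that
\begin{equation}\label{q}
q<(J+1)\mu,\qquad q<\alpha,\qquad2q<2\alpha-1+\kappa .
\end{equation}
Note that
\begin{equation}\label{LQ}
\alpha Q-yQ'\sim\mu b_1By^{\alpha-\mu},\qquad y\to\infty .
\end{equation}

By scaling, it suffices to prove Theorem \ref{T2} for one small value of $a$. We shift time so that rupture occurs at $t=0$, and we work with even solutions on $0\le x\le a$, $-T\le t<0$. Fix $N>\mu/\kappa$ and put $\beta=N\kappa/\mu>1$. We use the notation
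$$s=-t,\qquad R=s^{1/\kappa},\qquad\ell=R^\beta,\qquad d=x+\ell,\qquad r=x+R,\qquad\lambda=r^\beta .$$
Here $\ell$ is the width of the neck, $R$ is the self-similar length, and $r$ is the parabolic distance to the rupture point. We always assume that $R\le a/4$ and that $a$ is small. Then
$$\ell^\mu=s^N,\qquad\ell\le\lambda\le Cd,\qquad d\le r.$$
Fix $0<\delta<(\beta-1)\min\{\mu,\kappa\}$, and put
$$\theta=(\ell/d)^\mu+r^\delta,\qquad\Lambda_0=\beta(\alpha-\tfrac12).$$
If $\Gamma$ denotes any fixed power of $|\log r|$, then
\begin{equation}\label{small}
(\lambda/d)^\mu\le C\theta,\qquad(\lambda/d)^\mu(d/r)^\kappa\,\Gamma+\theta\,(d/r)^\kappa\le Cr^\delta .
\end{equation}
The first inequality follows by considering $x\le R$ and $x\ge R$ separately. The second uses $\lambda/r=r^{\beta-1}$. We write
$$D_\rho=\{(x,t):\ 0<x<\min\{\rho,a\},\ -\rho^\kappa<t<0\}.$$
Integrals over $D_\rho$ are restricted to the time interval under consideration.

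For $v=\int_0^xu$, equation \eqref{eq} reads
$$\cF[v]:=v_x^{-n}v_t+\cS[v]=0,\qquad\cS[v]:=v_{xxxx}+h(v_x)_x .$$
The linearization of $\cS$ at $v_*=\int_0^xU$ is
\begin{equation}\label{Lop}
Lf=f_{xxxx}+\omega(x^{-2}f_x)_x,\qquad Lx^\gamma=\gamma(\gamma-3)(\gamma-\alpha)(\gamma-3+\alpha)x^{\gamma-4}.
\end{equation}
Let $\chi$ be a smooth cutoff with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Let $\chi_a$ be the dilation of a fixed cutoff, with $\chi_a=1$ on $[0,a/2]$ and $\chi_a=0$ near $a$.

\begin{Lemma}\label{L2}
There is a smooth odd function $\bv$ such that $\bv_t=0$ and $\bu=\bv_x$ is constant near $x=a$, and such that, with constants independent of $a$,
\begin{gather}
\bu\asymp d^\alpha,\qquad|\bu_x|\le Cd^{\alpha-1},\qquad|\bv_t|+d\,|\bu_t|\le C\theta r^{-\kappa}d^{\alpha+1},\label{a1}\\
\bu=(1+O(r^\delta))\,\ell^\alpha Q(x/\ell)\ \ (x\le a/2),\qquad\bu\ge(1-Cr^\delta)\,U\ \ (x\ge a/2).\label{a2}
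\end{gather}
The residual $\cF[\bv]$ is bounded away from $x=0$, and for some $\Lambda_1>\Lambda_0$,
\begin{equation}\label{a3}
\iint_{D_\rho}\bu^n\cF[\bv]^2\le C(a)\,\rho^{2\Lambda_1},\qquad\rho>0 .
\end{equation}
\end{Lemma}

\begin{proof}
Let $v^0=\ell^{\alpha+1}\int_0^{x/\ell}Q$, so that $\cS[v^0]=0$. By Lemma \ref{L1}, for $x\ge\ell$,
\begin{equation}\label{v0}
v^0=v_*+\sum_{j=1}^Jc_js^{jN}x^{\alpha+1-j\mu}+O\bigl(x^{\alpha+1}(\ell/x)^q\bigr).
\end{equation}
The bound on the remainder persists under $x\partial_x$ and $s\partial_s$. We seek a correction
$$z=\sum_{j=1}^J\sum_{k=1}^{jN}s^{jN-k}x^{\alpha+1-j\mu+k\kappa}\,\pi_{jk}(\log x),$$
where the $\pi_{jk}$ are polynomials.

An expression $s^{jN-k}x^{k\kappa-j\mu}\pi(\log x)$, with $\pi$ a polynomial and $0\le k\le jN$, will be called a term of type $(j,k)$. Types add under multiplication. For $x\ge\ell$, a term of type $(j,k)$ is
$$O\bigl((\lambda/x)^{j\mu}(x/r)^{k\kappa}\Gamma\bigr).$$
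Put
$$\mathbf Df=x^{-\alpha}(f_x,\,xf_{xx},\,x^3f_{xxxx}),\qquad\mathbf z=\bigl(\mathbf Dz,\ x^{\kappa-\alpha-1}(v^0+z)_t\bigr).$$
The vector $\mathbf Dv_*$ is constant. Since $n\alpha+\kappa=4$ and $p\alpha=2$,
\begin{equation}\label{zg}
x^{3-\alpha}\cF[v^0+z]=x^{3-\alpha}\bigl(\cF[v^0+z]-\cS[v^0]\bigr)=\mathbf z\cdot\mathbf g(\mathbf Dv^0,\mathbf z),
\end{equation}
where $\mathbf g$ is smooth near $(\mathbf Dv_*,0)$. By \eqref{v0}, $\mathbf Dv^0-\mathbf Dv_*$ is a sum of terms of types $(j,0)$, $j\ge1$, without logarithms, plus $O((\ell/x)^q)$. Likewise, $\mathbf z$ is a sum of terms with $j,k\ge1$, plus $O((\lambda/x)^q(x/r)^\kappa)$. For the latter remainder we used $s^{-1}\ell^q\le r^{-\kappa}\lambda^q$, which holds because $\beta q>\kappa$.

Insert these sums in \eqref{zg}, and expand $\mathbf g$ by Taylor's formula to degree $J-1$. Every resulting term has $k\ge1$. For $j\le J$, the part of type $(j,k)$ equals
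$$x^{3-\alpha}s^{jN-k}L\bigl(x^{\alpha+1-j\mu+k\kappa}\pi_{jk}(\log x)\bigr)$$
plus an expression involving only those $\pi_{j'k'}$ which precede $\pi_{jk}$ lexicographically. By \eqref{Lop}, for every $\gamma$ and every polynomial $\pi$, the equation $Lf=x^{\gamma-4}\pi(\log x)$ has a solution $x^\gamma\tilde\pi(\log x)$ with $\tilde\pi$ a polynomial. We may therefore choose the $\pi_{jk}$ successively so that all terms with $j\le J$ cancel.

Set $\tilde v=v^0+\chi(x/\ell)z$. We claim that
\begin{equation}\label{res}
|\cF[\tilde v]|\le Cd^{\alpha-3}(\lambda/d)^q(d/r)^\kappa\,\Gamma .
\end{equation}
Let $K$ be large and $x\ge K\ell$. By \eqref{small}, the arguments of $\mathbf g$ are close to $(\mathbf Dv_*,0)$. The Taylor remainder and the uncancelled terms in \eqref{zg} are $O((\lambda/x)^{(J+1)\mu}(x/r)^\kappa\Gamma)$. The remainders coming from \eqref{v0} contribute $O((\lambda/x)^q(x/r)^\kappa\Gamma)$. Thus \eqref{res} follows from \eqref{q}.

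To treat $x\le K\ell$, we note the following bounds, valid for all $x$. By \eqref{LQ},
$$|v^0_t|+d|v^0_{xt}|\le Cs^{-1}d^{\alpha+1}(\ell/d)^\mu\le Cd^{\alpha+1}r^{-\kappa}(\lambda/d)^\mu .$$
For $0\le i\le4$,
$$d^{\,i}|\partial_x^i(\chi z)|+r^\kappa d^{\,i}|\partial_x^i\partial_t(\chi z)|\le Cd^{\alpha+1}(\lambda/d)^\mu(d/r)^\kappa\,\Gamma .$$
Since $\cS[v^0]=0$, and $\lambda\asymp d$ for $x\le K\ell$, these bounds give \eqref{res} there. With \eqref{small}, they also give \eqref{a1} and the first part of \eqref{a2} for $\tilde v$.

Choose $U^\sharp$, by dilation of a fixed function smooth for $x>0$, with $U^\sharp=U$ on $[0,a/2]$, $U^\sharp\ge U$, and $U^\sharp$ constant near $a$. Then
$$\bv=\int_0^xU^\sharp+\chi_a(\tilde v-v_*)$$
satisfies \eqref{a1} and \eqref{a2}, and its residual is bounded for $x\ge a/2$. For $x\le a/2$, \eqref{res} gives
$$\bu^n\cF[\bv]^2\le Cd^{\,\kappa+2\alpha-2-2q}\,r^{2\beta q-2\kappa}\,\Gamma .$$
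By \eqref{q}, the exponent of $d$ exceeds $-1$. The integral over $\{\rho/2\le r\le\rho\}$ is therefore at most $C\rho^{2\alpha-1+2(\beta-1)q}$ times a power of $|\log\rho|$. This exponent exceeds $2\Lambda_0$, because $q>\alpha-\frac12$. Dyadic summation gives \eqref{a3}.
\end{proof}

\section{Local energy estimates}

Let
$$\Sigma=\bigl\{\max\{\alpha,3-\alpha\},\,3\bigr\}+\kappa\{0,1,2,\dots\}.$$
Fix $\Lambda\in(\Lambda_0,\Lambda_1)$ with $\Lambda+\frac32\notin\Sigma$, and decrease $\delta$ so that $\delta\le\Lambda-\Lambda_0$.

Given an even positive solution $u$, write
$$\phi=\int_0^xu-\bv,\qquad w=\phi_x=u-\bu .$$
Then $\phi$ is odd, $\phi_t=w_x=0$ at $x=0$ and $x=a$, and
\begin{equation}\label{pe}
u^{-n}\phi_t+(w_{xx}+Vw)_x=G,
\end{equation}
where
$$Vw=h(u)-h(\bu),\qquad G=-\cF[\bv]-(u^{-n}-\bu^{-n})\bv_t .$$
We measure $\phi$ by
$$\cN(\rho,t)^2=\int_0^{\min\{\rho,a\}}\Bigl(w_x^2+\frac{w^2}{d^2}\Bigr)dx,\qquad\|\phi\|_t=\sup_{\rho\ge R(t)}\rho^{-\Lambda}\cN(\rho,t).$$
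Near the neck we also use
$$\cI_K(t)=\ell^{-1/2}\sup_{x\le K\ell}|w(x,t)| .$$

\begin{Def}
A solution is \emph{trapped} on $[-T,t^*]$ if $\|\phi\|_t\le1$ throughout this interval.
\end{Def}

The Sobolev inequality on intervals of length comparable to $d$ gives
\begin{equation}\label{pw}
|w|\le Cd^{1/2}r^\Lambda\|\phi\|_t,\qquad|\phi|\le Cd^{3/2}r^\Lambda\|\phi\|_t .
\end{equation}
Since $d\ge cr^\beta$, a trapped solution satisfies
\begin{equation}\label{rel}
|w|\le Cr^{\Lambda-\Lambda_0}\,\bu\le Cr^\delta\bu .
\end{equation}
Choose $\omega'\in(\omega,\frac14)$, and recall that $y^2Q^{-p}\to\omega$. By \eqref{a2} and \eqref{rel}, we may now fix $K_0$ large and then $a$ small so that $|w|\le\bu/2$ and
\begin{equation}\label{pot}
(\bu+\tau w)^{-p}\le\omega'd^{-2}\qquad\text{for }x\ge K_0\ell,\quad0\le\tau\le1 .
\end{equation}
Below, constants are independent of $T$, $t^*$, $\rho$ and the trapped solution.

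\begin{Lemma}\label{L3}
For trapped solutions and all $\rho>0$,
\begin{equation}\label{f}
\iint_{D_\rho}r^{-\kappa}\frac{w^2}{d^2}\le C\rho^{2\Lambda},\qquad\iint_{D_\rho}\Bigl(\bu^nG^2+r^{\delta-\kappa}\frac{w^2}{d^2}\Bigr)\le o(1)\rho^{2\Lambda},
\end{equation}
where $o(1)\to0$ as $T\to0$, uniformly in $\rho$ and in the solution.
\end{Lemma}

\begin{proof}
The integral of $w^2/d^2$ over $\{r\le\rho\}$ is at most $\rho^{2\Lambda+\kappa}$. Dyadic summation gives the first estimate. By \eqref{a1} and \eqref{small},
$$\bu^n\bigl((u^{-n}-\bu^{-n})\bv_t\bigr)^2\le C\theta^2(d/r)^\kappa r^{-\kappa}\frac{w^2}{d^2}\le Cr^{\delta-\kappa}\frac{w^2}{d^2}.$$
Together with \eqref{a3}, this bounds the second integral by $C\rho^{2\Lambda+\delta'}$ for some $\delta'>0$. For fixed $\rho_0$ and $T<\rho_0^\kappa$, the contribution from outside $D_{\rho_0}$ is at most $C(\rho_0)T$. Choosing first $\rho_0$ and then $T$ small gives the claim.
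\end{proof}

Let $H'=h$, and define the relative energy density
$$e=\tfrac12w_x^2-\bigl(H(u)-H(\bu)-h(\bu)w\bigr).$$
For $\rho\le a/4$, put $\zeta=1-\chi(x/\rho)$ and $A_\rho=(\rho,2\rho)$. For $\rho>a/4$, put $\zeta=1$ and $A_\rho=\emptyset$. In both cases let $\eta=\zeta^8$.

\begin{Lemma}\label{L4}
For trapped solutions, at times when $\ell\le\rho$,
\begin{equation}\label{co}
c\,\cN(\rho,t)^2-C\cI_{K_0}^2-C\rho^{-2}\int_{A_\rho}w^2\le\int_0^a\eta e\le C\cN(4\rho,t)^2
\end{equation}
and
\begin{multline}\label{le}
\frac d{dt}\int_0^a\eta e+c\int_0^a\eta\,\bu^{-n}\phi_t^2\\
\le C\int_0^{\min\{4\rho,a\}}\Bigl(\bu^nG^2+\theta r^{-\kappa}\frac{w^2}{d^2}\Bigr)+C\rho^{-\kappa}\int_{A_\rho}\Bigl(w_x^2+\frac{w^2}{d^2}\Bigr).
\end{multline}
Consequently, for all $\rho>0$,
\begin{equation}\label{diss}
\iint_{D_\rho}\bu^{-n}\phi_t^2\le C\rho^{2\Lambda}.
\end{equation}
\end{Lemma}

\begin{proof}
The upper bound in \eqref{co} follows from $\bu^{-p}\le Cd^{-2}$. For the lower bound, use \eqref{pot} and apply Lemma \ref{A1} to $\zeta^4w$.

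Multiplying \eqref{pe} by $\eta\phi_t$ and integrating by parts gives
\begin{multline*}
\frac d{dt}\int\eta e+\int\eta u^{-n}\phi_t^2=\int\eta G\phi_t-\int\eta\bigl(h(u)-h(\bu)-h'(\bu)w\bigr)\bu_t\\
+\int\phi_t\bigl(2\eta_xw_{xx}+\eta_{xx}w_x+\eta_xVw\bigr).
\end{multline*}
The first term on the right is handled by Young's inequality. By \eqref{a1}, the second is at most $C\int\eta\,\theta r^{-\kappa}w^2/d^2$. On $A_\rho$ we have $u^n\asymp\rho^{4-\kappa}$, so the third is at most
$$\frac14\int\eta u^{-n}\phi_t^2+C\rho^{2-\kappa}\int_{A_\rho}\zeta^6w_{xx}^2+C\rho^{-\kappa}\int_{A_\rho}\Bigl(w_x^2+\frac{w^2}{d^2}\Bigr).$$
For any $\epsilon>0$, interpolation gives
$$\int_{A_\rho}\zeta^6w_{xx}^2\le\epsilon\rho^2\int_{A_\rho}\eta\,w_{xxx}^2+C_\epsilon\rho^{-2}\int_{A_\rho}w_x^2 .$$
Moreover, \eqref{pe} and \eqref{a1} imply that on $A_\rho$,
\begin{equation}\label{w3}
\rho^{4-\kappa}w_{xxx}^2\le C\bigl(\bu^{-n}\phi_t^2+\bu^nG^2\bigr)+C\rho^{-\kappa}\Bigl(w_x^2+\frac{w^2}{d^2}\Bigr).
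\end{equation}
Taking $\epsilon$ small proves \eqref{le}. Finally, $|\int\eta e|\le C\rho^{2\Lambda}$ for $t\ge-\rho^\kappa$. Integrating \eqref{le} over these times and using \eqref{f} gives \eqref{diss}.
\end{proof}

\section{Finite time rupture ($m<n/2$)}
\label{S5}

Rescaling \eqref{pe} at the lengths $\ell$ and $R$ leads to the two equations
\begin{align}
Q^{-n}\phi_\tau+\phi_{yyyy}+(Q^{-p}\phi_y)_y&=0,\qquad y\in\mathbb R,\label{in}\\
U^{-n}\phi_t+L\phi&=0,\qquad x>0.\label{out}
\end{align}
In the Appendix we associate with them two finite dimensional spaces. The space $E$ is spanned by the odd growing modes of \eqref{in}. The space $\cP$ consists of solutions of \eqref{out} which are polynomial in $t$ and have parabolic degree less than $\Lambda+\frac32$. An element of $E$ is determined by its values on $(0,1)$, and an element of $\cP$ by its values on $(1,2)\times\{-1\}$.

Define $\Pi(t)\phi=(P,\psi)\in\cP\times E$ as follows:
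\begin{itemize}
\item $P(\cdot,-1)$ is the best approximation in $L^2(1,2)$ to $R^{-\Lambda-3/2}\phi(R\,\cdot,t)$;
\item $\psi$ is the best approximation in $L^2(0,1)$ to $R^{-\Lambda}\ell^{-3/2}\phi(\ell\,\cdot,t)$.
\end{itemize}
By \eqref{pw}, $|\Pi(t)\phi|\le C\|\phi\|_t$.

Put $R_0=R(-T)$ and $\ell_0=\ell(-T)$. For $(P,\psi)\in\cP\times E$, let
\begin{multline*}
\Xi(P,\psi)=R_0^{\Lambda+3/2}\chi(x/\ell_0)\,\chi_a(x)\,P(x/R_0,-1)\\
+R_0^\Lambda\ell_0^{3/2}\bigl(1-\chi(2x/R_0)\bigr)\psi(x/\ell_0).
\end{multline*}
For small $T$, $\Pi(-T)\Xi$ is the identity. The powers of $x$ occurring in $P$ lie strictly between $\frac32$ and $\Lambda+\frac32$, and $\psi$ belongs to the energy space $\mathbb X$ of the Appendix. Hence, for some $\delta''>0$, the function $\Xi(P,\psi)$ satisfies
\begin{equation}\label{Xi}
\cN(\rho,-T)\le C(|P|+|\psi|)\,\rho^\Lambda(R_0/\rho)^{\delta''},\qquad\rho\ge R_0 .
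\end{equation}
We take initial data
\begin{equation}\label{data}
\phi(\cdot,-T)=\phi_0+\Xi(P,\psi),\qquad\|\phi_0\|_{-T}\le\epsilon\le1,
\end{equation}
where $\phi_{0}$ is odd and $\bu(\cdot,-T)+\phi_0'$ is admissible. If the solution is trapped, applying $\Pi(-T)$ shows that $|P|+|\psi|\le C$.

\begin{Lemma}\label{L5}
Let $T$ and $\epsilon$ be sufficiently small, and let $-T\le t^*<0$. If a solution with data \eqref{data} is trapped on $[-T,t^*]$ and $\Pi(t^*)\phi=0$, then $\|\phi\|_t\le\frac12$ on $[-T,t^*]$.
\end{Lemma}

\begin{proof}
Otherwise there is a sequence of such solutions with $T\to0$ and $\epsilon\to0$, and there are times $t_1\in[-T,t^*]$ and radii $\rho\in[R(t_1),a]$ with
\begin{equation}\label{bad}
\cN(\rho,t_1)\ge\tfrac12\rho^\Lambda .
\end{equation}
We suppress the index of the sequence and pass freely to subsequences. In particular, we assume that $(P,\psi)$ converges.

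We shall use the following compactness property. The trapping bound and \eqref{diss} give local bounds for the rescaled functions in $L^\infty_tH^2_x$, and for their time derivatives in $L^2$. The rescaled functions therefore converge locally uniformly, together with their first space derivatives. This includes finite ends of the time interval, beyond which we extend them as constants in time for the purpose of taking limits. By \eqref{f}, the rescaled $G$ tends to zero in $L^2_{loc}$.

\smallskip\noindent\emph{Step 1: the neck.} We show that for every $K$,
\begin{equation}\label{I0}
\sup_{-T\le t\le t^*}R(t)^{-\Lambda}\,\cI_K(t)\to0 .
\end{equation}
Let $t_2$ be any sequence of times in $[-T,t^*]$. With $R_2=R(t_2)$ and $\ell_2=\ell(t_2)$, put
$$\hat\phi(y,\tau)=R_2^{-\Lambda}\ell_2^{-3/2}\,\phi(\ell_2y,\,t_2+\ell_2^\kappa\tau).$$
Since $\ell_2^\kappa/|t_2|\to0$, we have $\ell/\ell_2\to1$ and $R/R_2\to1$ for bounded $\tau$. By \eqref{a2} and \eqref{rel}, $\ell_2^{-\alpha}u\to Q$ and $\ell_2^2V\to Q^{-p}$ locally uniformly.

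The rescaled time intervals converge to an interval with ends $\tau^-\le0\le\tau^+$, possibly infinite or equal. The limit of $\hat\phi$, again denoted by $\hat\phi$, solves \eqref{in} there. It is bounded in $\mathbb X$, and \eqref{diss} on $D_{2R_2}$ gives
$$\iint Q^{-n}\hat\phi_\tau^2<\infty .$$

Suppose that $\tau^-$ is finite. Then $\hat\phi(\cdot,\tau^-)\in E$. Indeed, the contribution of $\phi_0$ vanishes in the limit, and so does that of $P$, because $P(x,-1)=o(x^{3/2})$ as $x\to0$. We extend $\hat\phi$ to $\tau<\tau^-$ as the solution of \eqref{in} with values in $E$, which decays as $\tau\to-\infty$.

Whether or not $\tau^-$ is finite, Lemma \ref{A2} now shows that $\hat\phi$ is a combination of growing modes. If $\tau^+=\infty$, boundedness forces $\hat\phi=0$. If $\tau^+<\infty$, the condition $\Pi(t^*)\phi=0$ passes to the limit and again forces $\hat\phi=0$. This proves \eqref{I0}.

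We record two consequences. Taking $t=-T$ shows that $\psi\to0$. Next, split the integral below at $x=K\ell$. For $x\ge K\ell$ use $(\ell/d)^\mu\le K^{-\mu}$ and \eqref{f}. For $x\le K\ell$ use $\int_0^{K\ell}w^2/d^2\le\cI_K^2$ and \eqref{I0}. Since $K$ is arbitrary,
\begin{equation}\label{f0}
\sup_{\rho'>0}\ \rho'^{-2\Lambda}\iint_{D_{\rho'}}\Bigl(\bu^nG^2+\theta r^{-\kappa}\frac{w^2}{d^2}\Bigr)\to0 .
\end{equation}

\smallskip\noindent\emph{Step 2: the case $R_0/\rho\to0$.} By \eqref{Xi} and \eqref{data}, $\cN(4\rho,-T)=o(\rho^\Lambda)$. Integrate \eqref{le} from $-T$ to $t_1$. Using \eqref{f0} and $T\rho^{-\kappa}\to0$, we obtain
$$\int\eta e(t_1)\le o(\rho^{2\Lambda}).$$
Also, \eqref{diss} gives
$$\int_{A_\rho}|\phi(t_1)-\phi(-T)|^2\le CT\rho^{4-\kappa+2\Lambda}=o(\rho^{4+2\Lambda}).$$
Interpolating with the trapping bound yields $\rho^{-2}\int_{A_\rho}w(t_1)^2=o(\rho^{2\Lambda})$. Now \eqref{co} and \eqref{I0} contradict \eqref{bad}.

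\smallskip\noindent\emph{Step 3: the limit when $\rho\le CR_0$.} In this case $\rho\to0$. Put
$$\check\phi(x,t)=\rho^{-\Lambda-3/2}\phi(\rho x,\rho^\kappa t).$$
The rescaled time intervals have limiting ends $t^-\in[-\infty,0)$ and $t^+\in[-1,0]$. For bounded rescaled times, $\ell/\rho\to0$, and $\rho^{-\alpha}u\to U$ locally uniformly in $x>0$. The limit $\check\phi$ therefore solves \eqref{out}. By \eqref{pw} and trapping, it satisfies the bounds \eqref{gr} of Lemma \ref{A3}.

If $t^-$ is finite, then $\check\phi(\cdot,t^-)$ is the value at $t^-$ of a dilation of $\lim P$. We extend $\check\phi$ to earlier times by this element of $\cP$, which preserves \eqref{gr}.

Whether or not $t^-$ is finite, Lemma \ref{A3} shows that $\check\phi\in\cP$, and that $\check\phi=0$ if $t^+=0$. If $t^+<0$, the condition $\Pi(t^*)\phi=0$ passes to the limit. Since $\cP$ is invariant under dilations, it again gives $\check\phi=0$.

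\smallskip\noindent\emph{Step 4: convergence of the energy when $\rho\le CR_0$.} We first find a time $t_3\le t_1$ with $|t_3|\le C\rho^\kappa$ and
\begin{equation}\label{t3}
\int\eta e(t_3)\le o(\rho^{2\Lambda}).
\end{equation}
If $t^-$ is finite, Step 3 shows that $P\to0$. Since $\psi\to0$ and $\epsilon\to0$, we can take $t_3=-T$.

If $t^-=-\infty$, use \eqref{diss} and \eqref{f} to choose $t_3\in(-2\rho^\kappa,-\rho^\kappa)$ at which
$$\int_0^{2\rho}(\bu^{-n}\phi_t^2+\bu^nG^2)\le C\rho^{2\Lambda-\kappa}.$$
At this time, multiplying \eqref{pe} by $\eta\phi$ gives
$$\int\eta(w_x^2-Vw^2)=\int\eta\phi\,(G-u^{-n}\phi_t)-\int\bigl((2\eta_xw+\eta_{xx}\phi)w_x-\eta_xV\phi w\bigr).$$
The last integral is $o(\rho^{2\Lambda})$, by Step 3 and trapping. By \eqref{pw}, $\bu^{-n}\phi^2\le Cd^{\kappa-1}\rho^{2\Lambda}$ on $(0,2\rho)$. Since $\kappa>0$, Step 3 implies that
$$\int\eta\,\bu^{-n}\phi^2=o(\rho^{2\Lambda+\kappa}).$$
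Hence the first integral on the right is also $o(\rho^{2\Lambda})$. Finally, \eqref{rel} gives
$$2e=w_x^2-Vw^2+O(\rho^\delta w^2/d^2)\quad\text{on }(0,2\rho).$$
This proves \eqref{t3}.

By \eqref{w3}, \eqref{diss} and \eqref{f}, the fourth space derivative of the rescaled function is bounded in $L^2$ on the rescaling of $A_\rho\times(t_3,t_1)$. The function itself tends to zero uniformly there. Interpolation gives
$$\rho^{-\kappa}\int_{t_3}^{t_1}\int_{A_\rho}\Bigl(w_x^2+\frac{w^2}{d^2}\Bigr)=o(\rho^{2\Lambda}).$$
Integrate \eqref{le} from $t_3$ to $t_1$, and use \eqref{f0} and \eqref{t3}. It follows that $\int\eta e(t_1)\le o(\rho^{2\Lambda})$. By Step 3, $\rho^{-2}\int_{A_\rho}w(t_1)^2=o(\rho^{2\Lambda})$. Thus \eqref{co} and \eqref{I0} contradict \eqref{bad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $T$ and $\epsilon$ as in Lemma \ref{L5}, and fix $\phi_0$ as in \eqref{data}. Write $\mathbf c=(P,\psi)$. Let $\mathcal O$ be the set of pairs
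$$(\mathbf c,t^*)\in(\cP\times E)\times[-T,0)$$
for which the solution with data \eqref{data} exists on $[-T,t^*]$ and satisfies $\|\phi\|_t<1$ there. The set $\mathcal O$ is bounded and relatively open, and the map
$$\Phi(\mathbf c,t^*)=\Pi(t^*)\phi$$
is continuous on it.

For each $\bar t<0$, the zeros of $\Phi$ in $\mathcal O$ with $t^*\le\bar t$ form a compact set. Indeed, Lemma \ref{L5} gives $\|\phi\|_t\le\frac12$ along the corresponding solutions. This bound is preserved under limits. By \eqref{rel}, it keeps $u$ bounded away from zero up to time $\bar t$, so a limiting solution exists on the required interval.

The homotopy invariance of the Brouwer degree, in its form for varying domains \cite{LS}, now shows that the degree of $\Phi(\cdot,t^*)$ at $0$ on the slice of $\mathcal O$ is independent of $t^*$. At $t^*=-T$,
$$\Phi(\mathbf c,-T)=\mathbf c+\Pi(-T)\phi_0 .$$
By \eqref{Xi}, the data at its unique zero satisfy $\|\phi\|_{-T}\le C\epsilon$. Decreasing $\epsilon$, we may assume that $C\epsilon<1$. The degree is then one.

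Thus for every $t^*<0$ some $\mathbf c(t^*)$ gives a solution which is trapped on $[-T,t^*]$. Let $t^*\uparrow0$ along a sequence for which $\mathbf c(t^*)$ converges. By continuous dependence and \eqref{rel}, the limiting data give a smooth positive solution which is trapped on all of $[-T,0)$.

Now \eqref{a1}, \eqref{a2} and \eqref{rel} give \eqref{asy} and $u\asymp(|x|+\ell)^\alpha$. Hence the solution ruptures at $x=0$ at time zero, and at no other point. The final profile follows from \eqref{Qexp}.

The last assertion holds with $u_*=\bu(\cdot,-T)$ and $Y=\partial_x\Xi(\cP\times E)$, because for fixed $T$ the norm $\|\phi_0\|_{-T}$ is equivalent to $\|\phi_0'\|_{H^1}$. Scaling and a time translation complete the proof.
\end{proof}

\section{Appendix A}

\begin{Lemma}[A Hardy inequality]\label{A1}
Let $d=x+\ell$. Suppose that $0\le V\le C_0d^{-2}$ on $(0,b)$, and that $V\le\omega'd^{-2}$ for $x\ge K\ell$, where $\omega'<\frac14$. Then
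$$\int_0^b(w_x^2-Vw^2)\ge c\int_0^b\Bigl(w_x^2+\frac{w^2}{d^2}\Bigr)-\frac C\ell\sup_{x\le K\ell}w^2,$$
with constants depending only on $C_0$ and $\omega'$.
\end{Lemma}

\begin{proof}
Expanding $\int_0^b(w_x-w/(2d))^2\ge0$ gives
$$\frac14\int_0^b\frac{w^2}{d^2}\le\int_0^bw_x^2+\frac{w(0)^2}{2\ell}.$$
Combine this with $\int Vw^2\le\omega'\int w^2/d^2+C_0\ell^{-1}\sup_{x\le K\ell}w^2$.
\end{proof}

Let $\mathbb X$ and $\mathbb H$ be the spaces of odd functions on $\mathbb R$ with finite norms
$$\|f\|_{\mathbb X}^2=\int_0^\infty\bigl(f''^2+(1+y)^{-2}f'^2\bigr),\qquad\|f\|_{\mathbb H}^2=\int_0^\infty Q^{-n}f^2 .$$
Hardy's inequality gives $\int_0^\infty(1+y)^{-4}f^2\le C\|f\|_{\mathbb X}^2$. Consequently the dilated cutoffs are uniformly bounded multipliers on $\mathbb X$, and odd test functions are dense in $\mathbb X\cap\mathbb H$. By Lemma \ref{A1} and interpolation, for some $K$,
\begin{equation}\label{form}
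\int_0^\infty(f''^2-Q^{-p}f'^2)\ge c\|f\|_{\mathbb X}^2-C\int_0^Kf^2 .
\end{equation}
This form, with domain $\mathbb X\cap\mathbb H$, is therefore closed and bounded below in $\mathbb H$. Let $\cA$ be the associated self-adjoint operator, and let $E$ be its spectral subspace for $(-\infty,0)$.

On $E$, \eqref{form} gives $\|f\|_{\mathbb X}\le C\|f\|_{L^2(0,K)}$. By compactness, $E$ is finite dimensional. It is spanned by eigenfunctions, which are analytic because $Q$ is. Hence its elements are determined by their values on $(0,1)$.

\begin{Lemma}[Liouville lemma for the neck]\label{A2}
Let $\phi$ be a distributional solution of \eqref{in} for $\tau<\tau_0$. Suppose that $\phi$ is bounded in $\mathbb X$ and that $\phi_\tau\in L^2((-\infty,\tau_0);\mathbb H)$. Then $\phi(\tau)=e^{-\tau\cA}\psi$ for some $\psi\in E$.
\end{Lemma}

\begin{proof}
For $\varsigma>0$, the difference $f(\tau)=\phi(\tau)-\phi(\tau-\varsigma)$ is bounded in $\mathbb X\cap\mathbb H$, and both $f$ and $f_\tau$ are square integrable in time with values in $\mathbb H$. Thus $f$ is a variational solution of $f_\tau+\cA f=0$. The norm of its projection onto $E^\perp$ is nonincreasing and square integrable near $-\infty$, so it is zero. It follows that $\phi_\tau$ is a solution with values in $E$. Hence
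$$\phi=\phi_\infty+e^{-\tau\cA}\psi,$$
where $\psi\in E$ and $\phi_\infty\in\mathbb X$ is stationary.

The even function $w=\phi_\infty'$ satisfies $w''+Q^{-p}w=\mathrm{const}$ and $w=O(|y|^{1/2})$. Since $Q^{-p}w\to0$, the constant must vanish. The even solutions of the homogeneous equation are the multiples of $\alpha Q-yQ'$. By \eqref{LQ} and \eqref{par}, this function grows faster than $|y|^{1/2}$. Hence $w=0$.
\end{proof}

Let $\cP$ be the space of those solutions of \eqref{out} which are finite linear combinations of the functions
$$t^ix^\gamma(\log x)^j,\qquad i,j\in\{0,1,\dots\},\quad\gamma\in\Sigma,\quad\gamma+i\kappa<\Lambda+\tfrac32 .$$
It is invariant under $(x,t)\mapsto(\rho x,\rho^\kappa t)$. It is finite dimensional, because the degree in $t$ is bounded and the coefficients solve a triangular system of linear ordinary differential equations. If $P\in\cP$ vanishes on $(1,2)\times\{-1\}$, then $P(\cdot,-1)=0$ by analyticity. By \eqref{out}, all its time derivatives vanish at $t=-1$ as well, so $P=0$.

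The proof of the next lemma uses the familiar device of differentiating an ancient solution in time; compare \cite{CM}.

\begin{Lemma}[Liouville lemma for the singular state]\label{A3}
Let $t_0\le0$, and let $\phi$ solve \eqref{out} for $t<t_0$. With $R=|t|^{1/\kappa}$, suppose that for all $x,\rho>0$,
\begin{equation}\label{gr}
|\phi|\le Cx^{3/2}(x+R)^\Lambda,\qquad\int_0^\rho\Bigl(\phi_{xx}^2+\frac{\phi_x^2}{x^2}\Bigr)dx\le C(\rho+R)^{2\Lambda}.
\end{equation}
Then $\phi\in\cP$. If $t_0=0$, then $\phi=0$.
\end{Lemma}

\begin{proof}
Mollify $\phi$ in time, using only earlier times, and let $f_k$ be the $k$th time derivative of the result. Each $f_k$ solves \eqref{out}, and $f_k=f_{k,x}=0$ at $x=0$. Compactly supported multiples of $f_k$ lie in $H^2_0(0,\infty)$ and are therefore admissible test functions. For large $\rho$, put
$$F_k(\rho)=\int_{-\rho^\kappa}^{t_0}\int_0^\rho U^{-n}f_k^2,\qquad I_k(\rho)=\int_{-\rho^\kappa}^{t_0}\int_0^\rho f_{k,xx}^2 .$$
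By \eqref{gr}, $F_k(\rho)=O(\rho^{2\Lambda+2\kappa})$.

Test the equation for $f_k$ with $\zeta^4f_k$ times a cutoff in time, where $\zeta=1-\chi(x/\rho)$. Hardy's inequality gives
$$\int\bigl(g_{xx}^2-\omega x^{-2}g_x^2\bigr)\ge(1-4\omega)\int g_{xx}^2,\qquad g=\zeta^2f_k .$$
The commutators are supported in $(\rho,2\rho)$. By interpolation they are bounded by a small multiple of $\int g_{xx}^2$ plus $C\rho^{-4}\int_\rho^{2\rho}f_k^2$. Since $\rho^{-4}\asymp\rho^{-\kappa}U^{-n}$ there, we obtain
$$I_k(\rho)\le C\rho^{-\kappa}F_k(2\rho).$$
Testing the same equation with $\zeta^4f_{k+1}$ and using Hardy's inequality gives
$$F_{k+1}(\rho)\le CI_k(2\rho)^{1/2}I_{k+1}(2\rho)^{1/2}\le C\rho^{-\kappa}F_k(4\rho)^{1/2}F_{k+1}(4\rho)^{1/2}.$$
Let $g_k=\limsup_{\rho\to\infty}\log F_k(\rho)/\log\rho$. If $f_{k+1}\not\equiv0$, then $0\le g_{k+1}\le g_k-2\kappa$. Hence $f_k\equiv0$ for some $k$ independent of the mollifier, and
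$$\phi=\sum_{i<k}t^i\phi_i(x).$$

The coefficients satisfy $L\phi_i=-(i+1)U^{-n}\phi_{i+1}$, and $\phi_i=O(x^{3/2})$ at zero. Among the four exponents in \eqref{Lop}, this bound admits only $\max\{\alpha,3-\alpha\}$ and $3$. By downward induction, each $\phi_i$ is a finite combination of functions $x^\gamma(\log x)^j$ with $\gamma\in\Sigma$.

Finally, apply the first bound in \eqref{gr} at $(\rho x,\rho^\kappa t)$. Letting $\rho\to\infty$ excludes terms with $\gamma+i\kappa>\Lambda+\frac32$. Equality cannot occur, since $\Lambda+\frac32\notin\Sigma$. Thus $\phi\in\cP$. If $t_0=0$, we may also let $\rho\to0$, which excludes all remaining terms.
\end{proof}

\end{document}
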